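\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{convention}[lem]{Convention}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vf}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title{Ascent of module structures via right exactness of Ext}
\author{Claude}
\date{Autonomous unpublished manuscript}

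\begin{abstract}
Let $(R,\m,k)\to(S,\m S,k)$ be a flat local homomorphism and $M$ a finitely generated $R$-module. Anderson and Sather-Wagstaff proved that the $R$-action on $M$ extends to $S$ as soon as the modules $\Ext^i_R(S,M)$ with $1\leq i\leq\dim_R(M)$ obey Nakayama's Lemma. We give a short, self-contained proof that uses no Koszul complexes and no earlier ascent theorem. Modulo the annihilator of $M$, right exactness forces $\Ext^1_R(S,\m)=0$, so $R\to S$ splits and is therefore bijective.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ and $(S,\n)$ denote commutative noetherian local rings, and unadorned tensor products are taken over $R$.

Our subject starts from a homological test for completeness. The ``only if'' part is due to Buchweitz and Flenner~\cite[Theorem 2.3]{BF}, and the ``if'' part to Frankild and Sather-Wagstaff~\cite[Corollary 3.5]{FS}.

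\begin{thm}
A finitely generated $R$-module $M$ is $\m$-adically complete if and only if $\Ext^i_R(\widehat R,M)=0$ for every $i\geq1$.
\end{thm}

Completeness of such a module means that its $R$-action extends to $\widehat R$. In this form the test was generalized to other homomorphisms $R\to S$, and the vanishing of Ext was weakened in stages to the following condition from~\cite{AS}.

\begin{defn}
We say that an $R$-module $N$ \emph{satisfies NAK} when the equality $N=\m N$ implies $N=0$.
\end{defn}

The outcome is the next result, the main theorem of Anderson and Sather-Wagstaff~\cite[Theorems 1.7 and 3.2]{AS}. Our purpose is to give it a simpler proof.

\begin{thm}\label{main}
Let $\vf\colon R\to S$ be a flat local homomorphism that induces an isomorphism $R/\m\to S/\m S$. For a finitely generated $R$-module $M$ with annihilator $\fa$, the following are equivalent.
\begin{enumerate}[\rm(i)]
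\item The $R$-module structure of $M$ extends along $\vf$ to an $S$-module structure.
\item $\Ext^i_R(S,M)=0$ for every $i\geq1$.
\item The $R$-module $\Ext^i_R(S,M)$ is finitely generated for $1\leq i\leq\dim_R(M)$.
\item Evaluation at $1$ is a bijection $\Hom_R(S,M)\to M$.
\item The map $\iota\colon M\to S\otimes M$, $x\mapsto1\otimes x$, is bijective.
\item The $R$-module $S\otimes M$ is finitely generated.
\item The $S$-module $\Ext^i_R(S,M)$ is finitely generated for $1\leq i\leq\dim_R(M)$.
\item The module $\Ext^i_R(S,M)$ satisfies NAK for $1\leq i\leq\dim_R(M)$.
\item The map $R/\fa\to S/\fa S$ induced by $\vf$ is bijective.
\end{enumerate}
\end{thm}

The equivalence of (i)--(vi) is due to Frankild, Sather-Wagstaff, and Wiegand~\cite[Main Theorem 2.5]{FSW}. Christensen and Sather-Wagstaff~\cite{CS} added (vii) for Gorenstein $R$, and~\cite{AS} added (vii) and (viii) in general. Condition (ix) is recorded in~\cite[Fact 1]{SW}.

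The proof in~\cite{AS} has three ingredients. The first is the classical bound on the projective dimension of flat modules. The second is a computation with a Koszul complex and an injective resolution of $M$, which gives (viii)$\implies$(ii). The third is the theorem of~\cite{FSW}, which leads from (ii) to (i). That theorem requires finite generation of $\Hom_R(S,M)$ and another Koszul argument, showing that a certain chain map is a quasiisomorphism. The later paper~\cite{SW} also uses this method, and it quotes the NAK criterion from~\cite{AS}. We know of no other proof of that criterion.

We keep the first ingredient and dispense with the other two. The idea is to let the second argument of Ext vary. One may assume that $M$ is faithful. If $\Ext^{i+1}_R(S,-)$ vanishes on finitely generated modules, then $\Ext^i_R(S,-)$ is right exact on them, and NAK for the single value $\Ext^i_R(S,M)$ makes the whole functor vanish. Descending to $i=1$ gives $\Ext^1_R(S,\m)=0$. Then $\vf$ splits, and (ix) follows.

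Several steps have precedents. Descending induction with right exactness is the usual way to show that cohomological dimension, in local cohomology, depends only on support; see Divaani-Aazar, Naghipour, and Tousi~\cite[Theorem 2.2]{DNT}. The passage from one faithful module to all finitely generated modules is the easy noetherian case of a theorem of Gruson~\cite[Theorem 4.1]{V}. Reduction modulo $\fa$ is used in the proof of~\cite[Main Theorem 2.5]{FSW}, and the bijectivity of a split $\vf$ is in~\cite[Proposition 1.10]{FSW}. Our contribution is the observation that these devices suffice for Theorem~\ref{main}. None of the results cited so far is assumed below.

Section~\ref{sec2} proves two known facts about flat modules. Both are also behind the proof in~\cite{AS}, and a reader who knows them can go straight to Section~\ref{sec3}, which contains the new argument.

\section{Background Material}\label{sec2}

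\begin{convention}\label{conv}
For a prime $\p$ of $R$, let $\kappa(\p)$ be the fraction field of $R/\p$, and let $E(\p)$ be the injective hull of $R/\p$. Then $E(\p)$ is an $R_\p$-module, each of its elements is killed by a power of $\p$, and $\Hom_R(R/\p,E(\p))\cong\kappa(\p)$.

The tensor product of an injective module and a flat module is injective. If $J$ is injective and $N$ is finitely generated, then for all modules $A$ and $B$ there are natural isomorphisms
\begin{align*}
\Ext^i_R(A,\Hom_R(B,J))&\cong\Hom_R(\Tor^R_i(A,B),J),\\
N\otimes\Hom_R(B,J)&\cong\Hom_R(\Hom_R(N,B),J).
\end{align*}
These textbook facts, for which see~\cite[Sections 3.2 and 3.3]{EJ}, are needed only for Lemma~\ref{bound}.
\end{convention}

\begin{lem}\label{change}
Let $F$ be a flat $R$-module, $\fa$ an ideal, and $N$ an $R/\fa$-module. Then $\Ext^i_R(F,N)\cong\Ext^i_{R/\fa}(F/\fa F,N)$ for all $i$. In particular, if $\m N=0$, then $\Ext^i_R(F,N)=0$ for all $i\geq1$.
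\end{lem}

\begin{proof}
Let $P$ be a free resolution of $F$. By flatness, $P/\fa P$ is a free resolution of $F/\fa F$ over $R/\fa$, and $\Hom_R(P,N)\cong\Hom_{R/\fa}(P/\fa P,N)$.
\end{proof}

The next bound is due to Raynaud and Gruson~\cite[II.3.2.6]{RG} and Jensen~\cite[Proposition 6]{J}. We include a proof only to be self-contained. The strategy, resolving flat modules by pure injective ones, is that of Gruson and Jensen~\cite{GJ} and Enochs~\cite{E}. Nakamura and Yoshino~\cite[Section 4]{NY} give a related proof in the derived category.

\begin{lem}\label{bound}
A flat $R$-module $F$ has projective dimension at most $d=\dim(R)$.
\end{lem}

\begin{proof}
We prove the following by induction on $n\geq-1$.

Claim: If $G$ is flat and $G=\q G$ for all primes $\q$ of height greater than $n$, then $\Ext^i_R(F,G)=0$ for all $i>n$.

By prime filtrations and direct limits, the hypothesis gives $L\otimes G=0$ for every module $L$ supported at primes of height greater than $n$. For $n=-1$ this yields $G=0$. For $n\geq0$, consider the map
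$$\eta\colon G\to T=\prod_{\q\in\Spec(R)}\Hom_R(E(\q),E(\q)\otimes G),\qquad g\mapsto(e\mapsto e\otimes g)_\q.$$
By~\ref{conv} we have $\Ext^i_R(F,T)=0$ for $i\geq1$, and for finitely generated $N$ we have
\begin{equation}\label{eval}
N\otimes T\cong\prod_\q\Hom_R(\Hom_R(N,E(\q)),E(\q)\otimes G).
\end{equation}
The right side is exact in $N$, so $T$ is flat. For $N=R/\p$, the factor indexed by $\p$ is $\Hom_R(\kappa(\p),E(\p)\otimes G)\cong\kappa(\p)\otimes G$, and the corresponding component of $N\otimes\eta$ is the inclusion $(R/\p)\otimes G\to\kappa(\p)\otimes G$. As $G$ and $T$ are flat, a prime filtration now shows that $N\otimes\eta$ is injective for every finitely generated $N$. Thus $\eta$ is injective and its cokernel $G'$ is flat.

If $\p$ has height at least $n$, then the other factors in~\eqref{eval} vanish for $N=R/\p$. Indeed, $\Hom_R(R/\p,E(\q))=0$ when $\p\not\subseteq\q$, while $E(\q)\otimes G=0$ when $\p\subsetneq\q$. Hence
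$$G'/\p G'\cong\bigl(\kappa(\p)/(R/\p)\bigr)\otimes G=0,$$
since $\kappa(\p)/(R/\p)$ is supported at primes strictly containing $\p$. So the induction hypothesis applies to $G'$, and the Claim follows from the exact sequence
$$\Ext^{i-1}_R(F,G')\to\Ext^i_R(F,G)\to\Ext^i_R(F,T).$$

For $n=d$ the Claim covers all flat modules, including the syzygies $\Omega^j$ in a free resolution of $F=\Omega^0$. Therefore $\Ext^1_R(\Omega^d,\Omega^{d+1})\cong\Ext^{d+1}_R(F,\Omega^{d+1})=0$, and $\Omega^d$ is projective.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

\begin{lem}\label{step}
Let $F$ be a flat $R$-module, let $M$ be a finitely generated $R$-module with $\Supp(M)=\Spec(R)$, and let $i\geq1$. Assume that $\Ext^i_R(F,M)$ satisfies NAK. If $\Ext^{i+1}_R(F,-)$ vanishes on all finitely generated modules, then so does $\Ext^i_R(F,-)$.
\end{lem}

\begin{proof}
By the long exact sequence, the $R$-linear functor $H=\Ext^i_R(F,-)$ is right exact on finitely generated modules. Apply it to the exact sequence $M^t\to M\to M/\m M\to0$ given by $t$ generators of $\m$. With Lemma~\ref{change}, this gives
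$$H(M)/\m H(M)\cong H(M/\m M)=0,$$
so $H(M)=0$ by NAK.

Suppose that $H(N)\neq0$ for some finitely generated $N$. Since $N$ is noetherian, we may replace it by a quotient and assume that $H$ kills every proper quotient of $N$. Let $\p$ be an associated prime of $N$. As $M_\p\neq0$, Nakayama's Lemma provides a non-zero map $M\to\kappa(\p)$. Clearing denominators gives a non-zero map $f\colon M\to R/\p\hookrightarrow N$. Both ends of the exact sequence
$$H(M)\to H(N)\to H(N/f(M))$$
are then zero, a contradiction.
\end{proof}

The substance of Theorem~\ref{main} is in the next result.

\begin{thm}\label{core}
Let $\vf$, $M$, and $\fa$ be as in Theorem~\ref{main}, and assume that $\Ext^i_R(S,M)$ satisfies NAK for $1\leq i\leq\dim_R(M)$. Then $R/\fa\to S/\fa S$ is bijective. Consequently, the $R$-module structure of $M$ extends to $S$, and $\Ext^i_R(S,M)=0$ for every $i\geq1$.
\end{thm}

\begin{proof}
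The second conclusion follows from the first by Lemma~\ref{change}. For the first, we may assume that $M\neq0$. The same lemma lets us replace $\vf$ by $R/\fa\to S/\fa S$, so that $M$ is faithful and $\dim_R(M)=\dim(R)=d$.

Lemma~\ref{bound} gives $\Ext^{d+1}_R(S,-)=0$. Applying Lemma~\ref{step} for $i=d,\ldots,1$ in turn, we find that $\Ext^1_R(S,-)$ vanishes on finitely generated modules. In particular $\Ext^1_R(S,\m)=0$, so the residue map $S\to S/\m S\cong k$ lifts to an $R$-linear map $\pi\colon S\to R$. Since $\pi(1)$ is a unit, $\vf$ is injective and $S=\vf(R)\oplus C$ with $C=\ker(\pi)$. Since $k\otimes\vf$ is surjective, we have $C=\m C$. Thus $C\subseteq\bigcap_j\n^j=0$ by Krull's Intersection Theorem, and $\vf$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (ii)$\implies$(iii)$\implies$(vii) are trivial, and (vii)$\implies$(viii) is Nakayama's Lemma over $S$, because $\n=\m S$. Theorem~\ref{core} gives (viii)$\implies$(ix). By Lemma~\ref{change}, condition (ix) implies (ii) and (iv). Transport of structure gives (iv)$\implies$(i), and (v)$\implies$(vi) is trivial. Two implications remain.

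(i)$\implies$(v). The multiplication map $S\otimes M\to M$ is $S$-linear and left inverse to $\iota$. Its kernel $W$ is a finitely generated $S$-module, and $S\otimes M=\iota(M)\oplus W$ over $R$. As $k\otimes\iota$ is bijective, we have $W=\m W=\n W$, so $W=0$.

(vi)$\implies$(ix). As in the proof of~\cite[Theorem 1.9]{FSW}, a list of $t$ generators of $M$ gives an embedding $R/\fa\hookrightarrow M^t$. By flatness $S/\fa S$ embeds in $(S\otimes M)^t$, so it is finitely generated over $R$. Hence $R/\fa\to S/\fa S$ is surjective by Nakayama's Lemma. It is injective by faithful flatness.
\end{proof}

\begin{rmk}
Lemma~\ref{step} makes no use of a ring structure on $F$, so the argument gives a more general vanishing statement. Let $F$ be any flat $R$-module, let $M$ and $N$ be non-zero finitely generated modules with $\Supp(N)\subseteq\Supp(M)$, and let $j\geq1$. If $\Ext^i_R(F,M)$ satisfies NAK for $j\leq i\leq\dim_R(M)$, then $\Ext^i_R(F,N)=0$ for all $i\geq j$. To see this, use Lemma~\ref{change} to pass to the ring $R/\Ann_R(M\oplus N)$, whose spectrum is $\Supp(M)$, and apply Lemmas~\ref{bound} and~\ref{step}.
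\end{rmk}

\end{document}
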